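\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\SS}{\mathbb{S}}
\newcommand{\sM}{\mathscr{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rema}{Remark}

\title[Extending apparent horizons]{A short proof of the Mantoulidis--Schoen extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mantoulidis and Schoen showed that every metric on the two sphere with $\lambda_1(-\Delta+K)>0$ is the horizon metric of time symmetric initial data which are Schwarzschild near infinity, with any prescribed mass above the Penrose bound. We give a short proof in which the whole extension is defined by one formula with one small parameter. The bending and gluing lemmas are replaced by the choice of a non-decreasing function of one variable, and the smooth family of eigenfunctions by the powers of a single one. A change of exponents also recovers the degenerate case, due to Chau and Martens.
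\end{abstract}

\maketitle

\section*{Statement of results}

In time symmetric initial data with non-negative scalar curvature, a connected apparent horizon is a stable minimal sphere. Stability forces the operator
\[ L_g=-\Delta_g+K_g \]
of its induced metric $g$ to be non-negative; here $K_g$ is the Gauss curvature. Write $\sM_+$ for the set of smooth metrics on $\SS^2$ with $\lambda_1(L_g)>0$. The Riemannian Penrose inequality \cite{HI,Bray} bounds the ADM mass of the data from below by $(\area(g)/16\pi)^{1/2}$. Mantoulidis and Schoen \cite[Theorem 2.1]{MS} proved that every larger mass occurs, for every $g\in\sM_+$.

\begin{theo*}
Suppose that $g\in\sM_+$ and $m>(\area(g)/16\pi)^{1/2}$. Then $M=\SS^2\times[0,\infty)$ carries a smooth, complete, asymptotically flat metric of non-negative scalar curvature for which
\begin{enumerate}[(i)]
\item the boundary is a minimal surface isometric to $(\SS^2,g)$,
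\item the complement of a compact set is a Schwarzschild end of mass $m$, and
\item the spheres $\SS^2\times\{s\}$, $s>0$, have positive mean curvature, and for large $s$ they are the coordinate spheres of that end.
\end{enumerate}
\end{theo*}

The proof in \cite{MS} joins $g$ to a round metric by a path with constant area form. It shows that first eigenfunctions vary smoothly along the path, and uses them to build a collar of positive scalar curvature. It then bends Schwarzschild to create some positive scalar curvature, tunes the collar so that the slopes of the two warping functions agree, interpolates, and mollifies. The later treatments known to us keep this plan; see the survey \cite{CC} and the degenerate case in \cite{CM}. Cabrera Pacheco, Cederbaum, McCormick and Miao recast the bending and gluing steps as a statement about Hawking mass \cite[Proposition 2.1]{CCMM}. The recent work of Chau and Han \cite{CH}, which also allows non-zero boundary mean curvature, uses both that proposition and the family of eigenfunctions.

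Our purpose is to give a shorter proof. After scaling to $\area(g)=4\pi$, the extension is
\begin{equation}
\label{eq:metric}
\tag{$*$}
\gamma=r^2\,\sigma(r)+\frac{u^2\,dr^2}{1-2\mu(r)/r},\qquad r>1 .
\end{equation}
As $r$ runs from $1$ to $2m$, the pair $(\sigma,u)$ moves from $g$ and its first eigenfunction to the round metric and the constant $1$, while $r-2\mu=\varepsilon(r-1)$. After that $\mu$ increases to $m$ in an arbitrary way. There are two simplifications.

\begin{enumerate}[(a)]
\item The function $u$ only has to satisfy $u>0$ and $L_\sigma u>0$. The powers of one eigenfunction of $L_g$ do this along the whole path (Section \ref{sec:path}). The spectral perturbation theory of \cite[Appendix A]{MS} is not needed.
\item The scalar curvature of \eqref{eq:metric} is affine in $(\mu,\mu')$, and equals $4\mu'/r^2$ for $r\geq 2m$ (Section \ref{sec:extension}). To reach mass $m$ we therefore only need $\mu(2m)<m$, which holds automatically because $r-2\mu>0$. Nothing has to be bent, matched or mollified.
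\end{enumerate}

In Section \ref{sec:degenerate}, which is not needed for the theorem above, the same formula gives the case $\lambda_1(L_g)=0$ of Chau and Martens \cite{CM}.

Several ideas are borrowed. The conformal path, its normalization by Moser's method \cite{Moser}, and the use of a large lapse to exploit the positivity of $L_g$ all come from \cite{MS}. Metrics of the form $r^2\sigma(r)+N^2dr^2$ and their curvature formula belong to the quasi-spherical method of Bartnik \cite{BarQS} and its developments \cite{SW,Smith,LinS}, where $N$ is found by solving a parabolic equation; Smith \cite{Smith} used them to prescribe the geometry of a horizon. Collars with controlled Hawking mass are due to Miao and Xie \cite{MX}. The description of rotationally symmetric metrics by monotone mass functions is classical, and Lee and Sormani \cite[Lemma 5.1]{LeeS} used it to construct examples near equality in the Penrose inequality. Our contribution is the observation that (a) and (b) reduce the whole construction to \eqref{eq:metric}.

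We invoke no result from these papers. Besides the standard formulas of hypersurface geometry, the proof uses three textbook facts about $\SS^2$:
\begin{itemize}
\item every smooth metric equals $e^{2w}g_*$, with $w$ smooth and $g_*$ round of area $4\pi$;
\item the first eigenvalue of $L_g$ has a smooth positive eigenfunction;
\item on functions of mean zero, the Laplacian $\Delta_*$ of $g_*$ has an inverse that is bounded in every Sobolev norm $H^k$.
\end{itemize}

\section{Positive supersolutions along a path of metrics}
\label{sec:path}

In this section we deform $g$ to a round metric, carrying along a positive supersolution of $L$. We begin with the conformal deformation.

\begin{prop}
\label{prop:power}
Let $g=e^{2w}g_*$ and $h_t=e^{2tw}g_*$. For every smooth $v>0$ and every $t\in[0,1]$, the power $v^t$ satisfies
\[ e^{2tw}\,\frac{L_{h_t}(v^t)}{v^t}\geq(1-t)+t\,e^{2w}\,\frac{L_gv}{v}. \]
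\end{prop}

\begin{proof}
Put $v=e^\varphi$. Since $e^{2tw}L_{h_t}=-\Delta_*+1-t\,\Delta_*w$, the left side equals
\[ 1-t\,\Delta_*(w+\varphi)-t^2\,|\nabla^*\varphi|_*^2 . \]
This is concave in $t$. The right side is affine in $t$ and has the same values at $t=0$ and $t=1$.
\end{proof}

\begin{rema}
This is an instance of the familiar principle that geometric means of positive supersolutions are supersolutions for the averaged potential. It is a pointwise counterpart of \cite[Proposition 1.1]{MS}. The computation at $t=1$ appears, for another purpose, in \cite[Section 3]{MS}.
\end{rema}

\begin{lemm}[Path lemma]
\label{lemm:path}
Let $g\in\sM_+$ have area $4\pi$. There are metrics $g_t$ and positive functions $u_t$ on $\SS^2$, smooth jointly in the point and in $t\in[0,1]$, such that
\begin{enumerate}[(i)]
\item $g_0=g_*$ is round of area $4\pi$, $u_0\equiv1$, and $g_1$ is isometric to $g$,
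\item the area form of $g_t$ does not depend on $t$, and
\item $L_{g_t}u_t>0$ for all $t$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $g=e^{2w}g_*$ and let $v>0$ be a first eigenfunction of $L_g$. Put $\rho_t=a(t)e^{2tw}$, where $a(t)=4\pi/\int e^{2tw}\,dA_*$; note that $a(0)=a(1)=1$. Multiplying a metric by a constant divides $L$ by that constant, so by Proposition \ref{prop:power} the pairs $(\rho_tg_*,v^t)$ satisfy (i) and (iii).

We obtain (ii) by Moser's method. Since $\int\rho_t\,dA_*=4\pi$, the function $\partial_t\rho_t$ has mean zero, and we may set
\[ X_t=-\rho_t^{-1}\,\nabla^*\Delta_*^{-1}\partial_t\rho_t . \]
This vector field is jointly smooth because $\Delta_*^{-1}$ is a fixed operator, bounded on each $H^k$. Its flow $\phi_t$, with $\phi_0=\mathrm{id}$, satisfies
\[ \frac{d}{dt}\,\phi_t^*(\rho_t\,dA_*)=\phi_t^*\Big[\big(\partial_t\rho_t+\divg_*(\rho_tX_t)\big)\,dA_*\Big]=0 . \]
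Hence $g_t=\phi_t^*(\rho_tg_*)$ and $u_t=v^t\circ\phi_t$ have all three properties.
\end{proof}

\section{Extensions from a monotone mass function}
\label{sec:extension}

We now prove the main theorem, with a little extra information about the boundary.

\begin{theo}
\label{theo:main}
Suppose that $g\in\sM_+$ and $m>(\area(g)/16\pi)^{1/2}$. Then $M=\SS^2\times[0,\infty)$ carries a smooth, complete, asymptotically flat metric $\gamma$ with $R_\gamma\geq0$ for which
\begin{enumerate}[(i)]
\item the boundary is totally geodesic and isometric to $(\SS^2,g)$,
\item the complement of a compact set is a Schwarzschild end of mass $m$, and
\item the spheres $\SS^2\times\{s\}$, $s>0$, have positive mean curvature, and for large $s$ they are the coordinate spheres of that end.
\end{enumerate}
\end{theo}

\begin{rema}
As in \cite{MS}, property (iii) and the maximum principle rule out closed minimal surfaces other than $\partial M$. Letting $m$ decrease and using the Penrose inequality, one finds that the Bartnik mass \cite{Bar} of $(\SS^2,g,H=0)$ is $(\area(g)/16\pi)^{1/2}$.
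\end{rema}

The proof requires one standard computation, which we include.

\begin{lemm}[Curvature lemma]
\label{lemm:curvature}
Let $\sigma=\sigma(r)$ be a smooth family of metrics on $\SS^2$ with a common area form, for $r$ in an interval $I\subset(0,\infty)$. Let $N>0$ be smooth on $\SS^2\times I$ and let $\gamma=r^2\sigma+N^2dr^2$. Then the level sets of $r$ have mean curvature $H=2/(rN)$ with respect to $\nu=N^{-1}\partial_r$, and
\begin{equation}
\label{eq:scalar}
\tag{$\dagger$}
\frac{r^2}{2}\,R_\gamma=\frac{L_\sigma N}{N}-\partial_r\Big(\frac{r}{N^2}\Big)-\frac{r^2}{8N^2}\,|\partial_r\sigma|_\sigma^2 .
\end{equation}
\end{lemm}

\begin{proof}
A level set has metric $h=r^2\sigma$ and second fundamental form $S=\partial_rh/(2N)$. Since the area form of $\sigma$ is constant, $\tr_\sigma\partial_r\sigma=0$. Therefore
\[ H=\frac{2}{rN},\qquad |S|^2=\frac{2}{r^2N^2}+\frac{|\partial_r\sigma|_\sigma^2}{4N^2}. \]
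The variation formula for the mean curvature and the Gauss equation read
\begin{align*}
\partial_rH&=-\Delta_hN-\big(|S|^2+\Ric(\nu,\nu)\big)N,\\
2\Ric(\nu,\nu)&=R_\gamma-2K_h+H^2-|S|^2 .
\end{align*}
Eliminating $\Ric(\nu,\nu)$ gives
\[ R_\gamma=\frac{2L_hN}{N}-\frac{2\,\partial_rH}{N}-H^2-|S|^2 . \]
To obtain \eqref{eq:scalar}, substitute the values of $H$ and $|S|^2$, together with $L_h=r^{-2}L_\sigma$ and $N^{-1}\partial_rH=r^{-1}\partial_r(N^{-2})-2r^{-2}N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The statement is invariant under the scaling $(g,m)\mapsto(c^2g,cm)$, so assume $\area(g)=4\pi$. Then $2m>1$. Take $g_t$, $u_t$ from Lemma \ref{lemm:path}. Fix a smooth $\zeta:[1,\infty)\to[0,1]$ with $\zeta(1)=1$ and $\zeta=0$ on $[2m,\infty)$, and put
\[ \sigma(r)=g_{\zeta(r)},\qquad u(\cdot,r)=u_{\zeta(r)} . \]
For an $\varepsilon\in(0,1)$ to be chosen below, let $\mu$ be a smooth non-decreasing function on $[1,\infty)$ with
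\begin{equation}
\label{eq:mass}
\tag{$\ddagger$}
r-2\mu(r)=\varepsilon\,(r-1)\ \text{ on }[1,2m],\qquad \mu(r)=m\ \text{ for large }r .
\end{equation}
Such a function exists because $\mu_0(r)=\frac12\big(r-\varepsilon(r-1)\big)$ satisfies $\mu_0'>0$ and $\mu_0<m$ on $[1,2m]$, hence on $[1,r_1]$ for some $r_1>2m$. We may take $\mu=m-\chi\cdot(m-\mu_0)$, where $\chi$ is smooth and non-increasing, equal to $1$ on $[1,2m]$ and to $0$ on $[r_1,\infty)$.

We have $r-2\mu>0$ for all $r>1$: by \eqref{eq:mass} if $r\leq2m$, and by $\mu\leq m$ if $r>2m$. So \eqref{eq:metric} defines a smooth metric $\gamma$ on $\SS^2\times(1,\infty)$. It has the form in Lemma \ref{lemm:curvature}, with
\[ \frac{r}{N^2}=\frac{r-2\mu}{u^2},\qquad \frac{L_\sigma N}{N}=\frac{L_\sigma u}{u}. \]
The level sets of $r$ have $H=2/(rN)>0$. For $r\geq r_1$ we have $\sigma=g_*$, $u=1$ and $\mu=m$, so there $\gamma$ is the Schwarzschild metric of mass $m$ in its usual coordinates.

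Next we check the scalar curvature. For $r\geq2m$ we have $\sigma=g_*$ and $u=1$, and \eqref{eq:scalar} gives
\[ \frac{r^2}{2}\,R_\gamma=1-(r-2\mu)'=2\mu'\geq0 . \]
For $1<r\leq2m$ it gives
\[ \frac{r^2}{2}\,R_\gamma=\frac{L_\sigma u}{u}-\varepsilon\left[\partial_r\Big(\frac{r-1}{u^2}\Big)+\frac{r(r-1)}{8u^2}\,|\partial_r\sigma|_\sigma^2\right]. \]
The first term and the bracket are independent of $\varepsilon$ and continuous on the compact set $\SS^2\times[1,2m]$, and the first term is positive there. We fix $\varepsilon$ small enough that the right side is positive.

Finally we attach the boundary by setting $r=1+s^2$. For $r\leq 2m$,
\[ \gamma=r^2\,\sigma(r)+\frac{4r\,u^2}{\varepsilon}\,ds^2 , \]
which is smooth and positive definite up to $s=0$. Its coefficients are even in $s$, so $\{s=0\}$ is totally geodesic, and its induced metric is $g_1$, which is isometric to $g$. Thus $\gamma$ is a smooth metric on $M=\{s\geq0\}$, with $R_\gamma\geq0$ up to the boundary by continuity. It is complete and asymptotically flat, since $M$ is the union of a compact set and a Schwarzschild end.
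\end{proof}

\begin{rema}
The boundary is strictly stable, as the counterexample to Gibbons' conjecture in \cite[Section 4]{MS} requires. Indeed $H=2\sqrt{\varepsilon}\,s/(r^{3/2}u)$ near $s=0$, so $\partial_sH>0$ at $s=0$. This says that the stability operator of $\partial M$ maps the positive function $|\partial_s|_\gamma$ to a positive function. Pairing with a positive first eigenfunction shows that its first eigenvalue is positive.
\end{rema}

\section{Degenerate horizons}
\label{sec:degenerate}

When $\lambda_1(L_g)=0$, the term $L_\sigma u/u$ vanishes at the boundary. In this section we compensate by changing the rates at which $\sigma$ and $r-2\mu$ leave their initial values. Both the result and the rates are due to Chau and Martens \cite{CM}.

\begin{theo}
Theorem \ref{theo:main} also holds when $\lambda_1(L_g)=0$.
\end{theo}

\begin{proof}
Scale to $\area(g)=4\pi$ and construct $g_t$, $u_t$ as in Lemma \ref{lemm:path}. Properties (i) and (ii) of that lemma are unchanged. In place of (iii), Proposition \ref{prop:power} gives $L_{g_t}u_t\geq c\,(1-t)\,u_t$ for some $c>0$.

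Put $\tau=\sqrt{r-1}$ and $T=\sqrt{2m-1}$. Fix a smooth non-increasing $\eta:[0,\infty)\to[0,1]$ with $\eta(0)=1$, $\eta'(0)<0$ and $\eta=0$ on $[T,\infty)$, and let $\sigma=g_{\eta(\tau)}$, $u=u_{\eta(\tau)}$. Then $L_\sigma u/u\geq c'\tau$ for $\tau\in[0,T]$, with $c'>0$. For small $\varepsilon>0$ the function $\mu_0(r)=\frac12\big(r-\varepsilon(r-1)^{3/2}\big)$ again satisfies $\mu_0'>0$ and $\mu_0<m$ on $[1,2m]$. Define $\mu$ and $\gamma$ from it as before.

The mean convexity of the level sets and the analysis of $\{r\geq2m\}$ are unchanged. For $0<\tau\leq T$ we have $r-2\mu=\varepsilon\tau^3$ and $\partial_r=(2\tau)^{-1}\partial_\tau$, so \eqref{eq:scalar} gives
\[ \frac{r^2}{2}\,R_\gamma=\frac{L_\sigma u}{u}-\varepsilon\tau\left[\frac{3}{2u^2}-\frac{\tau\,\partial_\tau u}{u^3}+\frac{r}{32u^2}\,|\partial_\tau\sigma|_\sigma^2\right]. \]
The bracket is bounded and independent of $\varepsilon$, so the right side is positive once $\varepsilon$ is small. With $r=1+s^4$, the metric on this region becomes
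\[ \gamma=r^2\,g_{\eta(s^2)}+\frac{16\,r\,u_{\eta(s^2)}^2}{\varepsilon}\,ds^2 . \]
It is smooth and positive definite up to $s=0$ and even in $s$, and we conclude as before.
\end{proof}

\begin{thebibliography}{CCMM17}

\bibitem[Bar89]{Bar}
R.~Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989), 2346--2348.

\bibitem[Bar93]{BarQS}
R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

\bibitem[Bra01]{Bray}
H.~L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem[CC19]{CC}
A.~J. Cabrera~Pacheco and C.~Cederbaum, \emph{A survey on extensions of Riemannian manifolds and Bartnik mass estimates}, arXiv:1904.05830.

\bibitem[CCMM17]{CCMM}
A.~J. Cabrera~Pacheco, C.~Cederbaum, S.~McCormick, and P.~Miao, \emph{Asymptotically flat extensions of CMC Bartnik data}, Classical Quantum Gravity \textbf{34} (2017); arXiv:1612.05241.

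\bibitem[CH26]{CH}
A.~Chau and L.~K. Han, \emph{Bartnik mass of surfaces under a spectral non-negativity condition}, arXiv:2606.21816.

\bibitem[CM20]{CM}
A.~Chau and A.~Martens, \emph{Exterior Schwarzschild initial data for degenerate apparent horizons}, arXiv:2004.09060.

\bibitem[HI01]{HI}
G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[LS12]{LeeS}
D.~A. Lee and C.~Sormani, \emph{Near-equality of the Penrose inequality for rotationally symmetric Riemannian manifolds}, Ann. Henri Poincar\'e \textbf{13} (2012); arXiv:1109.2165.

\bibitem[LS16]{LinS}
C.-Y. Lin and C.~Sormani, \emph{Bartnik's mass and Hamilton's modified Ricci flow}, Ann. Henri Poincar\'e \textbf{17} (2016), 2783--2800.

\bibitem[Mos65]{Moser}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

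\bibitem[MS15]{MS}
C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002; arXiv:1412.0382.

\bibitem[MX16]{MX}
P.~Miao and N.~Xie, \emph{On compact $3$-manifolds with nonnegative scalar curvature with a CMC boundary component}, arXiv:1610.07513.

\bibitem[Smi09]{Smith}
B.~Smith, \emph{Black hole initial data with a horizon of prescribed geometry}, Gen. Relativity Gravitation \textbf{41} (2009), 1013--1024; arXiv:0710.1005.

\bibitem[SW04]{SW}
B.~Smith and G.~Weinstein, \emph{Quasiconvex foliations and asymptotically flat metrics of non-negative scalar curvature}, Comm. Anal. Geom. \textbf{12} (2004), 511--551.

\end{thebibliography}

\end{document}
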